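\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Arg}{\operatorname{Arg}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Power series converging to infinity]{On the value-distribution of partial sums of power series: convergence to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luzin asked whether a trigonometric series can converge to $+\infty$ on a set of positive measure, and Konyagin proved that it cannot.
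We solve the corresponding problem for power series on the unit circle, where the limit is the point at infinity of the Riemann sphere.
The answer is the opposite one.
For a non-increasing positive sequence $(\rho_n)$, there is a series $\sum a_nz^n$ with $|a_n|=\rho_n$ whose partial sums tend to infinity almost everywhere if and only if $\sum\rho_n^2=\infty$.
We also show that ``almost everywhere'' cannot be replaced by ``everywhere'': the partial sums of a power series with bounded coefficients never tend to infinity at all points of an arc.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of results}}

This paper is concerned with the values of the partial sums of a power series on the unit circle $\TT$.
The question whether a series can have an infinite sum on a large set goes back to Luzin's thesis \cite{L1915}.
We begin with two theorems on this question, one for Abel summation and one for ordinary convergence.
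A set is called \textit{metrically dense} in an arc if it meets every subarc in positive measure.

\begin{theorem*}[Luzin and Privalov in 1925 \cite{LP1925}]
There is a holomorphic function on the unit disc with radial limit $\infty$ almost everywhere.
No holomorphic function has radial limit $\infty$ on a set which is both metrically dense and of the second category in some arc.
\end{theorem*}

\begin{theorem*}[Konyagin in 1988 \cite{K1988}]
A real trigonometric series cannot converge to $+\infty$ on a set of positive measure.
\end{theorem*}

For a power series $f(z)=\sum_{n\ge0}a_nz^n$, we put
\begin{align*}
S_Nf(z)=\sum_{n\le N}a_nz^n,\qquad
E(f)=\Big\{z\in\TT \;\Big|\; \lim_{N\to\infty}|S_Nf(z)|=\infty\Big\}.
\end{align*}
Neither theorem determines how large $E(f)$ can be.
Konyagin's theorem forbids the partial sums to escape in a fixed direction, but they may turn around the origin.
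For the same reason, the radial limit at a point of $E(f)$ may well be finite.

Two cases are already understood.
If $\sum|a_n|^2<\infty$, then $E(f)$ is a null set by Carleson's theorem \cite{C1966}.
If $(a_n)$ is positive, increasing, concave and unbounded, then $E(f)=\TT$, however slowly the sequence grows.
This is clear at $z=1$, and for $z\ne1$ the sum over $n$ in
\begin{align}\label{unb}
(1-z)S_Nf(z)=a_0+\sum_{n=1}^{N}(a_n-a_{n-1})z^n-a_Nz^{N+1}
\end{align}
is bounded by partial summation.
What is left is the following complex form of Luzin's problem.

\begin{problem}\label{P}
Let the coefficients of $f$ be bounded, or tend to zero.
Can $E(f)$ have positive measure? Can it be the whole circle?
\end{problem}

Several known results come close to Problem \ref{P}.
Luzin \cite{L1911} constructed a power series with $a_n\to0$ which diverges at every point of $\TT$.
Dvoretzky and Erd\H{o}s \cite{DE1955} showed that one can require $|a_n|\le\rho_n$ for any non-increasing $(\rho_n)$ with $\sum\rho_n^2=\infty$.
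The universal series of Kahane and Nestoridis \cite{KN2000} have a subsequence of partial sums tending to infinity almost everywhere.
These statements allow the remaining partial sums to return to a fixed disc, and such returns are the typical behavior.
For stationary $\alpha$-mixing coefficients with finite variance, Hab\"ock \cite{H2008} proved that the partial sums are recurrent for almost every $z$.
For Weyl sums, Chen and Shparlinski \cite{CS2019} conjectured that they are dense in the plane for almost all polynomials.
The set of finite limit points of the partial sums was studied, under a summability assumption, by Marcinkiewicz and Zygmund \cite{MZ1941}.
To our knowledge, neither question in Problem \ref{P} has been answered.

We answer both. The first answer is yes, and it remains yes for every non-increasing sequence of moduli which Carleson's theorem does not exclude.

\begin{theorem}\label{T1}
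Let $(\rho_n)_{n\ge0}$ be a non-increasing sequence of positive numbers. The following statements are equivalent.
\begin{itemize}
\item[(I)] The series $\sum\rho_n^2$ diverges.
\item[(II)] There is a series $f(z)=\sum a_nz^n$ with $|a_n|=\rho_n$ for all $n$ such that $E(f)$ has positive measure.
\item[(III)] There is such a series for which $E(f)$ has full measure.
\end{itemize}
\end{theorem}

For example, we may take $|a_n|=1$, or $|a_n|=(n\log n)^{-1/2}$ for $n\ge2$.
The second answer is no, and the obstruction has the same form as in the theorem of Luzin and Privalov.

\begin{theorem}\label{T2}
Let $f$ have bounded coefficients.
Then there is no arc in which $E(f)$ is both metrically dense and of the second category.
In particular, $E(f)$ contains no arc, and if $E(f)$ has full measure, then it is of the first category.
\end{theorem}

By \eqref{unb}, the boundedness in Theorem \ref{T2} cannot be weakened to any rate of growth.

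We now outline the proofs.
We write $e(x)=e^{2\pi ix}$, identify $\TT$ with $\RR/\ZZ$ by $z=e(x)$, and denote by $\meas(\cdot)$ the Lebesgue measure of total mass one.
Theorem \ref{T1} rests on two propositions.

\begin{proposition}\label{PQ}
Let $0<\eta\le1/40$ and $\e>0$.
There is a polynomial $Q(z)=1+\sum_{j=1}^{D}q_jz^j$ with real coefficients such that $|Q|\ge2$ on $\TT$, $\sum_{j=1}^Dq_j^4\le\e$, and
\begin{align*}
\meas\Big\{z\in\TT\;\Big|\;\min_{0\le j\le D}|S_jQ(z)|<\eta\Big\}\le13\eta.
\end{align*}
\end{proposition}

\begin{proposition}\label{PG}
Let $(\rho_n)$ be positive and non-increasing with $\sum\rho_n^2=\infty$.
Let $F$ be a non-zero polynomial with real coefficients, and let $0<\eta\le1/40$.
There is a polynomial $G(z)=\sum_{n>\deg F}b_nz^n$ with real coefficients such that $\sum b_n^4/\rho_n^2\le\eta$ and, outside a subset of $\TT$ of measure at most $16\eta$,
\begin{align*}
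|F+G|\ge\frac32|F|,\qquad |F+S_NG|\ge\frac\eta2|F|\quad\text{for all }N.
\end{align*}
\end{proposition}

By Jensen's formula, the polynomial $Q$ has zeros in the unit disc.
So zeros must cross $\TT$ as the terms of $Q$ are added, and the point of Proposition \ref{PQ} is that all the crossings can be confined to a small set.
Proposition \ref{PG} transplants $Q$ to short arcs of many different lengths, which makes the coefficients small compared with $\rho_n$.

Theorem \ref{T2} rests on the next proposition.
It says that if no zeros cross a given arc, then only few zeros can reach its inner side by moving along the circle.

\begin{proposition}\label{PA}
Let $|a_n|\le1$ for all $n$, and put $s_n(\theta)=S_nf(e^{i\theta})$.
Let $\alpha<\beta$.
Suppose that $|s_n|\ge2$ on $[\alpha,\beta]$ for all $n\ge n_0$, and that $|s_n(\alpha)|$ and $|s_n(\beta)|$ tend to infinity.
Then there are continuous branches $\phi_n$ of $\arg s_n$ on $[\alpha,\beta]$ such that
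\begin{align*}
\phi_n(\theta)\ll n^{11/12}
\end{align*}
as $n\to\infty$, uniformly on each compact subset of $(\alpha,\beta)$.
\end{proposition}

\section{\textbf{Proof of Proposition \ref{PQ}}}

We build $Q$ as a product of polynomials in $z^M$ with rapidly increasing $M$.
Such products are a classical source of functions with large boundary values (see \cite{BES1953}).
Their use for controlling partial sums is standard in the theory of Menshov's representation theorem (see \cite{KO2007} for power series).
Our factor is a truncated Blaschke factor, and we first locate the small values of its partial sums.

\begin{lemma}\label{LB}
Let $0<c\le1/100$ and $r=1-c$. Put
\begin{align*}
B(u)=\frac{r-u}{r(1-ru)}=1+\sum_{j\ge1}\beta_ju^j,\qquad\beta_j=-(1-r^2)r^{j-2}.
\end{align*}
Then, for $j\ge0$ and $|t|\le\pi$, we have
\begin{align*}
|S_jB(e^{it})|\ge\frac1{20}\min\Big\{1,\frac{|t|}{c}\Big\}.
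\end{align*}
\end{lemma}

\begin{proof}
The coefficients are real, so we may assume $0\le t\le\pi$.
Put $u=e^{it}$ and $w=1-r\bar u$.
We write $w=cve^{i\gamma}$, where $v\ge1$ and $0\le\gamma<\pi/2$.
Summing the geometric series, we get
\begin{align*}
S_jB(u)=\frac{r-u+(1-r^2)r^ju^{j+1}}{r(1-ru)}
=-\frac{u\,\big(w-(1-r^2)r^ju^j\big)}{r\bar w}.
\end{align*}
It follows that
\begin{align*}
|S_jB(u)|\ge\big|1-\lambda e^{-i(\gamma-jt)}\big|,\qquad
\lambda=\frac{(1-r^2)r^j}{cv}\le\frac{2e^{-jc}}{v}.
\end{align*}
If $\lambda\le9/10$, the right-hand side of the first inequality is at least $1/10$.

Let $\lambda>9/10$. Then $v<20/9$ and
\begin{align*}
jc<\log\frac{20}9-\log v<\frac45-\log v.
\end{align*}
From $4r\sin^2(t/2)\le|w|^2=c^2v^2$ we obtain $t<1/25$, and so $r\sin t\ge9t/10$.
Now $\gamma\ge\sin\gamma=r\sin t/(cv)$ and $1/v+\log v\ge1$. Therefore
\begin{align*}
\frac\pi2>\gamma-jt\ge\frac tc\Big(\frac{9}{10v}+\log v-\frac45\Big)\ge\frac{t}{10c}.
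\end{align*}
Since $|1-\lambda e^{-i\delta}|\ge\sin\delta\ge2\delta/\pi$ for $0\le\delta\le\pi/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PQ}]
Let $K\ge100/\eta$ be an integer, and use Lemma \ref{LB} with $c=1/K$.
We have $|\beta_j|\le3c$ and $\sum_{j\ge1}|\beta_j|=(1+r)/r\le3$.
On $\TT$ we have $|B|=1/r$, which lies strictly between $1+c$ and $1+2c$.
We can therefore choose $J$ so large that $P=S_JB$ satisfies $1+c\le|P|\le1+2c$ on $\TT$.
Put $M_k=(J+1)^{k-1}$ and
\begin{align*}
Q_k(z)=\prod_{l=1}^{k}P(z^{M_l}),\qquad Q=Q_K.
\end{align*}
Then $\deg Q_{k}=M_{k+1}-1$.
On $\TT$ we have $1\le|Q_k|\le e^2<8$ for $0\le k\le K$, and $|Q|\ge(1+c)^K\ge2$.
By the uniqueness of expansions in base $J+1$,
\begin{align*}
1+\sum_{j\ge1}q_j^4=\Big(1+\sum_{j=1}^J\beta_j^4\Big)^K\le(1+81c^3)^K\le e^{81c^2},
\end{align*}
and this is at most $1+\e$ when $K$ is large.

It remains to estimate the partial sums.
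Each $n$ with $1\le n\le\deg Q$ can be written as $n=jM_k+m$ with $1\le k\le K$, $1\le j\le J$ and $0\le m<M_k$.
With $u=z^{M_k}$, we have
\begin{align*}
S_nQ(z)=Q_{k-1}(z)\,S_{j-1}B(u)+\beta_ju^j\,S_mQ(z).
\end{align*}
Since $|S_{j-1}B|\le4$ and $8\cdot4+3c\cdot33\le33$, induction on $n$ shows that $|S_nQ|\le33$ on $\TT$.
The same identity then gives
\begin{align*}
|S_nQ(z)|\ge|S_{j-1}B(u)|-99c\ge|S_{j-1}B(u)|-\eta.
\end{align*}
By Lemma \ref{LB}, this is at least $\eta$ unless $|\Arg z^{M_k}|<40c\eta$.
The last condition defines a set of measure $40c\eta/\pi<13c\eta$.
There are $K=1/c$ values of $k$, and the proposition is proved.
\end{proof}

\section{\textbf{Proof of Proposition \ref{PG}}}

For a trigonometric polynomial $T$ on $\RR/\ZZ$, we put
\begin{align*}
T^*(x)=\max_{N\in\ZZ}\Big|\sum_{l\le N}\widehat T(l)e(lx)\Big|.
\end{align*}

\begin{lemma}\label{LCH}
There is an absolute constant $C_0$ such that $\|T^*\|_4^4\le C_0\|T\|_4^4$.
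\end{lemma}

\begin{proof}
After multiplication by a character, $T$ has only positive frequencies.
The assertion is then the Carleson--Hunt maximal inequality in $L^4$ \cite{H1968}.
\end{proof}

We denote the Fej\'er kernel by $K_H(x)=\sum_{|l|<H}(1-|l|/H)e(lx)$.

\begin{lemma}\label{LF}
Let $F$ be a polynomial, let $I\subset\RR/\ZZ$ be an interval, and put $h(x)=F(e(x))\mathbf 1_I(x)$. Then
\begin{align*}
\|K_H*h-h\|_1\ll_F(|I|/H)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
The supremum and the total variation of $h$ are $O_F(1)$. Hence
\begin{align*}
\|h(\cdot-t)-h\|_1\ll_F\min\{|I|,|t|\}\le(|I||t|)^{1/2}.
\end{align*}
We integrate this against $K_H(t)\ll\min\{H,1/(Ht^2)\}$ over $|t|\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PG}]
We first fix the parameters.
Put $W=\max_\TT|F|$.
Since $F$ has finitely many zeros, there is $\delta>0$ with
\begin{align}\label{E0}
\meas\{\eta|F|<4\delta\}\le\eta.
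\end{align}
Take $Q$ from Proposition \ref{PQ} with $\e=\eta\delta^4/(C_0W^4)$, and take an integer $g$ with $2^g\ge2D+1$.
Let $\Lambda>\deg F$ be a large integer, and then let $\tau>0$ be small.
They will be chosen in this order.
Put $H_k=2^k\Lambda$.

Next we divide the circle into intervals.
Since $(\rho_n)$ is non-increasing, the series $\sum_k2^k\rho_{H_{k+g}}^2$ diverges.
It still diverges when $k$ is restricted to the set $\mathcal K$ of positive integers in a suitable residue class modulo $g$.
Thus
\begin{align*}
\sum_{k\in\mathcal K}2^{-k}\big\lfloor\tau4^k\rho_{H_{k+g}}^2\big\rfloor=\infty.
\end{align*}
Starting from $0$, we lay end to end $\lfloor\tau4^k\rho_{H_{k+g}}^2\rfloor$ intervals of length $2^{-k}$ for each $k\in\mathcal K$ in increasing order, and we stop at $1/2$.
This point is reached exactly, because each interval has endpoints which are multiples of its length.
We obtain a finite partition of $[0,1/2)$ with $N_k$ intervals of length $2^{-k}$, where
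\begin{align}\label{Nk}
N_k\le\tau4^k\rho_{H_{k+g}}^2,\qquad\sum_{k\in\mathcal K}2^{-k}N_k=\frac12.
\end{align}
Let $\Omega_k$ be the union of these $N_k$ intervals $I$ and their reflections $-I$.
Apart from finitely many points, the sets $\Omega_k$ form a partition of $\RR/\ZZ$.

To each interval $I$ of the partition of $[0,1/2)$ we attach a phase $y_I\in\RR/\ZZ$.
We set $y(x)=y_I$ on $I$ and $y(x)=-y_I$ on $-I$, and define
\begin{gather*}
h_{k,j}(x)=\mathbf 1_{\Omega_k}(x)\,F(e(x))\,e(jy(x)),\\
G(e(x))=\sum_{k\in\mathcal K}\sum_{j=1}^Dq_j\,e(2jH_kx)\,(K_{H_k}*h_{k,j})(x).
\end{gather*}
The frequencies of the term $(k,j)$ lie in the open interval
\begin{align*}
\big((2j-1)H_k,\,(2j+1)H_k\big)\subset(H_k,H_{k+g}).
\end{align*}
These intervals are disjoint, and they follow the lexicographic order of $(k,j)$.
In particular, $G$ is a polynomial in $z$ whose exponents exceed $\deg F$.
Its coefficients $b_n$ are real, because $h_{k,j}(-x)=\overline{h_{k,j}(x)}$ almost everywhere.

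We estimate the partial sums of $G$ for an arbitrary choice of the phases.
Put $u(x)=e(2H_kx+y(x))$ for $x\in\Omega_k$.
On each of our intervals, $u$ runs around $\TT$ exactly $2\Lambda$ times at constant speed. Hence
\begin{align}\label{E1}
\meas\Big\{x\;\Big|\;\min_j|S_jQ(u(x))|<\eta\Big\}\le13\eta.
\end{align}
We also put
\begin{align*}
R_1=\sum_{k,j}|q_j|\,|K_{H_k}*h_{k,j}-h_{k,j}|,\qquad
R_2=\max_{k,j}|q_j|\,(K_{H_k}*h_{k,j})^*.
\end{align*}
A partial sum $S_NG$ consists of an initial segment of the terms $(k,j)$, together with a part of at most one further term.
That part is bounded by $R_2$.
In the complete terms we replace $K_{H_k}*h_{k,j}$ by $h_{k,j}$, at a cost of at most $R_1$.
After this replacement, only one value of $k$ contributes at a given $x$.
So for some $j=j(N,x)\in\{0,\dots,D\}$ we have
\begin{align}\label{app}
|F+S_NG-F\cdot S_jQ(u)|\le R_1+R_2,\qquad |F+G-F\cdot Q(u)|\le R_1.
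\end{align}
For an interval of length $2^{-k}$, we have $(|I|/H_k)^{1/2}=|I|\Lambda^{-1/2}$.
Lemma \ref{LF} thus gives $\|R_1\|_1\ll_F\Lambda^{-1/2}\sum_j|q_j|$, uniformly in $\tau$.
We fix $\Lambda$ so large that
\begin{align}\label{E2}
\meas\{R_1>\delta\}\le\eta.
\end{align}
By Lemma \ref{LCH},
\begin{align*}
\|R_2\|_4^4\le C_0\sum_jq_j^4\sum_k\|h_{k,j}\|_4^4\le C_0\e W^4=\eta\delta^4,
\end{align*}
and consequently
\begin{align}\label{E3}
\meas\{R_2>\delta\}\le\eta.
\end{align}
The sets in \eqref{E0}, \eqref{E1}, \eqref{E2} and \eqref{E3} have total measure at most $16\eta$.
Outside them, \eqref{app} yields
\begin{align*}
|F+S_NG|\ge\eta|F|-2\delta\ge\frac\eta2|F|,\qquad|F+G|\ge2|F|-\delta\ge\frac32|F|.
\end{align*}

Finally, we choose the phases.
Let the $y_I$ be independent and uniformly distributed.
For $n=2jH_k+l$ with $|l|<H_k$, we have $|b_n|\le|q_j||\widehat{h_{k,j}}(l)|$ and
\begin{align*}
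\widehat{h_{k,j}}(l)=2\Re\sum_Ie(jy_I)c_I,\qquad c_I=\int_IF(e(x))e(-lx)\,dx.
\end{align*}
Here $I$ runs over $N_k$ intervals, and $|c_I|\le2^{-k}W$.
Expanding the fourth power shows that $\EE|\sum_Ie(jy_I)c_I|^4\le2(\sum_I|c_I|^2)^2$.
Hence
\begin{align*}
\EE\,b_n^4\le32\,q_j^4W^4N_k^2\,16^{-k}.
\end{align*}
There are fewer than $2^{k+1}\Lambda$ values of $l$, and $\rho_n\ge\rho_{H_{k+g}}$.
By \eqref{Nk}, we get
\begin{align*}
\EE\sum_n\frac{b_n^4}{\rho_n^2}
\le64\,\e W^4\Lambda\sum_{k\in\mathcal K}\frac{N_k^2\,8^{-k}}{\rho_{H_{k+g}}^2}
\le32\,\e W^4\Lambda\tau.
\end{align*}
We take $\tau$ so small that this is at most $\eta$.
Some choice of the phases then gives $\sum b_n^4/\rho_n^2\le\eta$, as required.
\end{proof}

\section{\textbf{Proof of Proposition \ref{PA}}}

Throughout this section we keep the hypotheses of Proposition \ref{PA}.
Let $\phi_{n_0}$ be any continuous branch of $\arg s_{n_0}$ on $[\alpha,\beta]$.
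Since $|s_{m+1}/s_m-1|\le1/|s_m|\le1/2$, the recursion
\begin{align*}
\phi_{m+1}=\phi_m+\Arg(s_{m+1}/s_m)
\end{align*}
defines continuous branches of $\arg s_m$ for all $m\ge n_0$. They satisfy
\begin{align}\label{step}
|\phi_{m+1}-\phi_m|\le\frac2{|s_m|}\le1.
\end{align}
The next lemma improves the resulting bound $|\phi_n-\phi_{n-L}|\le L$, except where $s_n$ rotates at the same speed as $e^{in\theta}$.

\begin{lemma}\label{LS}
Let $L\ge1$ and $n\ge n_0+L$ be integers.
Let $V\subset[\alpha,\beta]$ be a closed interval of length at most $1/(4L^2)$.
Suppose that two values of $\phi_n(\theta)-n\theta$ on $V$ differ by at least $2L+2\pi$.
Then, on the whole of $V$,
\begin{align*}
|\phi_n-\phi_{n-L}|\le C_1L^{2/3},
\end{align*}
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
In this proof $m$ and $m'$ are integers in $[n-L,n]$.
Put $g_m(\theta)=e^{-in\theta}s_m(\theta)$ and
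\begin{align*}
\Theta=\phi_n-\phi_{n-L}=\sum_{m<n}\Arg(g_{m+1}/g_m).
\end{align*}
The derivative of $g_m-g_{m'}$ is at most $L^2$ in modulus. So for $\theta,\theta'\in V$ we have
\begin{align}\label{rigid}
|(g_m-g_{m'})(\theta)-(g_m-g_{m'})(\theta')|\le\frac14.
\end{align}

We first show that $|\Theta|<\pi$ somewhere on $V$.
Fix $\theta_0\in V$, and choose $m'$ for which $\Re g_{m'}(\theta_0)$ is smallest.
By \eqref{rigid}, we have $\Re g_m\ge\Re g_{m'}-1/4$ on $V$ for every $m$.
The function $\phi_{m'}(\theta)-n\theta$ is a continuous argument of $g_{m'}$.
By \eqref{step} and the hypothesis, its range on $V$ has length at least $2\pi$.
Hence $g_{m'}(\theta_1)$ is real and at least $2$ for some $\theta_1\in V$.
All the points $g_m(\theta_1)$ then lie in the open right half-plane.
The sum defining $\Theta(\theta_1)$ therefore telescopes to a difference of two principal arguments, and $|\Theta(\theta_1)|<\pi$.

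Next we claim that, for $\theta,\theta'\in V$,
\begin{align}\label{sep}
|\Theta(\theta)-\Theta(\theta')|\ge1\quad\Longrightarrow\quad|g_m(\theta)-g_m(\theta')|>\frac14\ \text{ for every }m.
\end{align}
Suppose that the conclusion fails for one $m$.
By \eqref{rigid}, we then have $|g_m(\theta)-g_m(\theta')|\le1/2$ for all $m$.
So the numbers $\kappa_m=\Arg(g_m(\theta')/g_m(\theta))$ satisfy $|\kappa_m|\le\arcsin(1/4)<1/2$.
The quantities
\begin{align*}
\Arg\frac{g_{m+1}(\theta')}{g_m(\theta')}-\Arg\frac{g_{m+1}(\theta)}{g_m(\theta)}
\qquad\text{and}\qquad\kappa_{m+1}-\kappa_m
\end{align*}
are congruent modulo $2\pi$, and their moduli are at most $2$ and $1$ respectively. Thus they are equal.
Summing over $m$ gives $|\Theta(\theta')-\Theta(\theta)|=|\kappa_n-\kappa_{n-L}|<1$, which proves \eqref{sep}.

Now suppose that $\max_V|\Theta|\ge2R$ for an integer $R\ge4$.
By continuity, there are points $t_1,\dots,t_R\in V$ with $|\Theta(t_j)|=R+j$.
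For each $m$, the points $g_m(t_j)$ are $1/4$-separated by \eqref{sep}, and they have modulus at least $2$.
Comparing areas, we see that the $j$-th smallest of their moduli is $\gg\sqrt j$.
By \eqref{step}, it follows that
\begin{align*}
R^2\le\sum_{j=1}^R|\Theta(t_j)|\le\sum_{m<n}\sum_{j=1}^R\frac{2}{|g_m(t_j)|}\ll L\sqrt R.
\end{align*}
Hence $R\ll L^{2/3}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PA}]
We use a maximum principle with a barrier.
Fix $\beta'\in(\alpha,\beta)$, and put
\begin{align*}
p(\theta)=\frac12\max\{\theta-\beta',0\},\qquad
\Phi_n=\max_{\alpha\le\theta\le\beta}\big(\phi_n(\theta)-np(\theta)\big).
\end{align*}
Let the maximum be attained at $\theta_n$.
Let $n$ be large, and put $L=\lfloor n^{1/4}\rfloor$ and $w=1/(4L^2)$.

We first show that $\theta_n\le\beta-w$.
Since $|s_m(\alpha)|$ and $|s_m(\beta)|$ tend to infinity, \eqref{step} gives $\phi_n(\alpha)=o(n)$ and $\phi_n(\beta)=o(n)$.
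The real trigonometric polynomial $T(\theta)=\Re(e^{-i\phi_n(\beta)}s_n(\theta))$ extends to an entire function with
\begin{align*}
|T(\theta)|\le(n+1)e^{n|\Im\theta|},\qquad T(\beta)\ge2.
\end{align*}
By Jensen's formula, it has $O(nw+\log n)=O(\sqrt n)$ zeros in $|\theta-\beta|\le w$.
On a real interval free of these zeros, $\phi_n$ varies by at most $\pi$.
Thus $\phi_n=o(n)$ uniformly on $[\beta-w,\beta]$.
On this interval we therefore have
\begin{align*}
\phi_n-np\le o(n)-\frac{(\beta-\beta')n}{4}<\phi_n(\alpha)\le\Phi_n,
\end{align*}
and so $\theta_n\le\beta-w$.

By the maximality of $\theta_n$, we now have
\begin{align*}
\phi_n(\theta_n+w)-\phi_n(\theta_n)\le n\big(p(\theta_n+w)-p(\theta_n)\big)\le\frac{nw}2.
\end{align*}
Hence $\phi_n(\theta)-n\theta$ drops by at least $nw/2\ge\sqrt n/8\ge2L+2\pi$ between the endpoints of $V=[\theta_n,\theta_n+w]$.
Lemma \ref{LS} applies. Since $p\ge0$, it gives
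\begin{align*}
\Phi_n\le\phi_{n-L}(\theta_n)-(n-L)p(\theta_n)+C_1L^{2/3}\le\Phi_{n-L}+C_1L^{2/3}.
\end{align*}
We have $L^{2/3}\ll Ln^{-1/12}\ll n^{11/12}-(n-L)^{11/12}$.
By induction, there is a constant $C$ with $\Phi_n\le Cn^{11/12}$ for all large $n$.
This shows that $\phi_n\le Cn^{11/12}$ on $[\alpha,\beta']$.

For the lower bound, we apply the same argument to $\sum\overline{a_n}z^n$ on $[-\beta,-\alpha]$, with the branches $-\phi_n(-\theta)$.
For each $\alpha'\in(\alpha,\beta)$, this gives $\phi_n\ge-C'n^{11/12}$ on $[\alpha',\beta]$.
The two bounds together prove the proposition.
\end{proof}

\section{\textbf{Proof of Theorem \ref{T1}}}

We need the following form of Carleson's theorem \cite{C1966}.

\begin{lemma}\label{LC}
If $\sum|r_n|^2<\infty$, then $\sum r_nz^n$ converges to a finite sum for almost every $z\in\TT$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
It is clear that (III) implies (II), and Lemma \ref{LC} shows that (II) implies (I).

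Assume (I).
Put $F_0=1$ and $\eta_m=1/(40m^2)$.
For $m\ge1$, let $G_m$ be the polynomial given by Proposition \ref{PG} for $F_{m-1}$ and $\eta_m$, and put $F_m=F_{m-1}+G_m$.
Since $16\eta_m<1$, each $G_m$ is non-zero, and so $\deg F_m\to\infty$.
The $F_m$ are partial sums of a single series $b(z)=\sum b_nz^n$, which has real coefficients and satisfies
\begin{align}\label{four}
\sum_{n\ge0}\frac{b_n^4}{\rho_n^2}<\infty.
\end{align}

By the Borel--Cantelli lemma, almost every $z\in\TT$ lies in only finitely many of the exceptional sets of Proposition \ref{PG}.
Moreover, only countably many points are zeros of some $F_m$.
So for almost every $z$ there is $m_0$ such that $F_{m_0}(z)\ne0$ and
\begin{align*}
|S_Nb(z)|\ge\frac{\eta_m}2|F_{m-1}(z)|\ge\frac1{80m^2}\Big(\frac32\Big)^{m-1-m_0}|F_{m_0}(z)|
\end{align*}
whenever $m>m_0$ and $\deg F_{m-1}\le N\le\deg F_m$.
Thus $E(b)$ has full measure.

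To obtain the prescribed moduli, we put
\begin{align*}
a_n=\rho_n\exp(ib_n/\rho_n)=\rho_n+ib_n+r_n.
\end{align*}
Since $b_n$ is real, we have $|a_n|=\rho_n$ and $|r_n|\le b_n^2/(2\rho_n)$.
By \eqref{four} and Lemma \ref{LC}, the series $\sum r_nz^n$ converges almost everywhere.
By partial summation, the partial sums of $\sum\rho_nz^n$ are bounded for each $z\in\TT\setminus\{1\}$.
For $f(z)=\sum a_nz^n$, the difference $S_Nf(z)-iS_Nb(z)$ is therefore bounded in $N$ for almost every $z$.
This proves (III).
\end{proof}

\section{\textbf{Proof of Theorem \ref{T2}}}

The following lemma converts the bound for the argument into a bound for the modulus.

\begin{lemma}\label{LU}
Assume the hypotheses of Proposition \ref{PA}.
Let $\psi\ge0$ be a smooth function with compact support in $(\alpha,\beta)$.
Then
\begin{align*}
\sup_{k\ge1}\int\psi(\theta)\log^+|s_{2^k}(\theta)|\,d\theta<\infty.
\end{align*}
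\end{lemma}

\begin{proof}
Let $n$ be large, and put
\begin{align*}
v_n(\theta,y)=\log^+|S_nf(e^{i(\theta+iy)})|,\qquad U_n(y)=\int\psi(\theta)v_n(\theta,y)\,d\theta.
\end{align*}
The function $v_n$ is continuous and subharmonic, and $0\le v_n\le\log(n+1)$ for $y\ge0$.
So in the sense of distributions on $y>0$, we have
\begin{align*}
U_n''(y)\ge-\int\psi''(\theta)v_n(\theta,y)\,d\theta\ge-2C\log n
\end{align*}
with a constant $C$ depending on $\psi$.
Thus $U_n(y)+Cy^2\log n$ is convex on $[0,1]$.

When $y$ is near $0$ and $\theta$ is in the support of $\psi$, we may replace $\log^+$ by $\log$.
The Cauchy--Riemann equations and Proposition \ref{PA} then give
\begin{align*}
U_n'(0)=-\int\psi\,\phi_n'\,d\theta=\int\psi'\phi_n\,d\theta\ll n^{11/12}.
\end{align*}
A convex function lies above its tangent at $0$ and below its chord over $[0,1]$.
For $0\le y\le1$, this gives
\begin{align}\label{conv}
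U_n(0)-O(yn^{11/12})\le U_n(y)\le U_n(0)+O(y\log n).
\end{align}
We take $y=n^{-23/24}$.
On the circle $|z|=e^{-y}$, we have $|S_{2n}f-S_nf|\le n\exp(-n^{1/24})$.
Since $\log^+|\cdot|$ is Lipschitz continuous, $U_{2n}(y)=U_n(y)+O(1/n)$.
Using the left inequality of \eqref{conv} for $2n$ and the right one for $n$, we obtain
\begin{align*}
U_{2n}(0)\le U_n(0)+O(n^{-1/24}).
\end{align*}
The error terms are summable over $n=2^k$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $|a_n|\le1$.
Put $E=\{\theta\in\RR\mid e^{i\theta}\in E(f)\}$.
Suppose that $E$ is metrically dense and of the second category in an open interval $I$.
We begin with the category argument of Luzin and Privalov.
The sets
\begin{align*}
\{\theta\in I\mid|s_n(\theta)|\ge2\text{ for all }n\ge N\}\qquad(N=1,2,\dots)
\end{align*}
are closed in $I$, and they cover $E\cap I$.
So one of them contains an interval.
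Since $E$ is dense in $I$, this interval contains two points $\alpha<\beta$ of $E$, and the hypotheses of Proposition \ref{PA} hold.

Take $\psi$ as in Lemma \ref{LU}, not identically zero.
By metric density, the set $E\cap\{\psi>0\}$ has positive measure.
By Fatou's lemma, the integral $\int\psi\log^+|s_{2^k}|\,d\theta$ tends to infinity with $k$.
This contradicts Lemma \ref{LU}.
The last sentence of the theorem follows at once.
\end{proof}

\section{\textbf{Note}}

We stated Problem \ref{P} as the complex form of Luzin's problem, and we do not know a printed source which states it in this form.

The series in Theorem \ref{T1} can be given real coefficients if we ask only for $|a_n|\le\rho_n$.
It suffices to take $a_n=\rho_n\sin(b_n/\rho_n)$ in Section 5, since this differs from $b_n$ by at most $b_n^2/(2\rho_n)$.
Our way of obtaining the exact moduli uses coefficients with continuously varying arguments, and so it does not produce $a_n=\pm\rho_n$.
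In particular, we do not decide whether the partial sums of a series with coefficients $\pm1$ can tend to infinity on a set of positive measure.
By Theorem \ref{T2}, they cannot do so on a whole arc.

\end{document}
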